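\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\DD}{\mathbb D}
\newcommand{\ud}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\hS}{\widehat S}
\newcommand{\Err}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Wick approximations of It\^o equations]{Wick approximations of It\^o equations:\\ the Hu--\O ksendal conjecture in the nonlinear case}
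\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu and \O ksendal conjectured in 1996 that the solution of an It\^o equation is the limit of the solutions of equations driven by a smoothed noise, multiplied in the sense of Wick. This was known for linear diffusion coefficients. We settle the nonlinear case. When the Wick equations are solved in the entropy sense, convergence holds for all smooth diffusion coefficients if and only if it holds for additive noise. In particular, it holds along every orthonormal expansion of the noise. For polygonal and mollified noise, Lipschitz coefficients suffice, and we obtain the optimal rate for smooth ones. We also show that uniform convergence of the noises is not enough, and that uniqueness fails without the entropy condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We want to decide when the solution of an It\^o equation
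\begin{equation}\label{eq:ito}
X_t=x+\int_0^t b(s,X_s)\,\ud s+\int_0^t\sigma(s,X_s)\cdot\ud W_s,\qquad t\in[0,T],
\end{equation}
is the limit of its \emph{Wick approximations}. These are obtained by replacing the Brownian motion $W$ with an absolutely continuous Gaussian process $W^n$, and the It\^o product with the Wick product $\diamond$:
\begin{equation}\label{eq:wick-intro}
\frac{\ud X^n_t}{\ud t}=b(t,X^n_t)+\sigma(t,X^n_t)\diamond\frac{\ud W^n_t}{\ud t},\qquad X^n_0=x.
\end{equation}
For scalar equations with reasonable coefficients, Hu and \O ksendal \cite{HO} conjectured a positive answer to the following question:
\[
\text{`Does \eqref{eq:wick-intro} have a unique solution, and does $X^n$ tend to $X$ when $W^n$ tends to $W$?'}
\]

\medskip
The question has its origin in the theorem of Wong and Zakai \cite{WZ}, extended to several dimensions by Stroock and Varadhan \cite{SV}. With the ordinary product in \eqref{eq:wick-intro}, polygonal approximations lead to the Stratonovich equation. McShane \cite{McS} and Sussmann \cite{Sus} showed that other approximations of a multidimensional noise produce further correction terms. The Wick product is the natural candidate for removing all of them.

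Hu and \O ksendal proved their conjecture for $\sigma(t,z)=\sigma(t)z$. Da Pelo, Lanconelli and Stan \cite{DLS} treated products which interpolate between the ordinary one and that of Wick. Ben Ammou and Lanconelli \cite{BL} obtained rates of convergence in every $L^p$, and worked with arbitrary Gaussian approximations such that $\sup_t\E|W^n_t-W_t|^2\to0$. Lanconelli and Scorolli \cite{LS} dealt with polygonal approximations of systems having a coupled drift and a diagonal diffusion coefficient, by rewriting \eqref{eq:wick-intro} as a semilinear hyperbolic system. Scorolli \cite{Sco} extended this to fractional noise. In all these works $\sigma$ is linear, and it is pointed out in \cite{BL} that otherwise even the solvability of \eqref{eq:wick-intro} is unknown. The recent scheme of Lanconelli and Per\c cin \cite{LP} allows for a nonlinear $\sigma$, but linearises it at each step.

\medskip
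We answer the question for nonlinear $\sigma$. The noise may have any dimension, and the equation may be scalar or, as in \cite{LS}, a system which is coupled through its drift. Equation \eqref{eq:wick-intro} is a conservation law on the Wiener space, and we solve it in the entropy sense. Our results are the following.
\begin{itemize}[leftmargin=*]
\item The Wick approximations converge in $L^1$ for all smooth $\sigma$ if and only if $\int f\cdot\ud W^n\to\int f\cdot\ud W$ in $L^2$ for every bounded deterministic $f$. For polygonal and mollified noise they converge for all Lipschitz $\sigma$ (Theorem \ref{thm:main}).
\item For smooth coefficients and the usual approximations at scale $\tau$, the error is at most of order $\sqrt\tau$, which is optimal (Theorem \ref{thm:rate}).
\item The unrestricted conjecture is false. For a nonlinear $\sigma$, uniform convergence of $W^n$ does not imply convergence of $X^n$, even when the noise is scalar (Theorem \ref{thm:counter}). Moreover, uniqueness can fail without the entropy condition (Proposition \ref{prop:nonunique}).
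\end{itemize}

\medskip
Two tools are needed. The first is the $L^1$ theory of Kruzhkov \cite{Kru} and Kuznetsov \cite{Kuz}, which we adapt to the Gaussian measure. It provides stability with respect to the initial condition, but its error bounds involve the total variation of $W^n$, which explodes. The second is a bound on the tail of the Picard scheme which is uniform in the noise. Uniform bounds of this type are used by Briand, Delyon and M\'emin \cite{BDM} and by Papapantoleon, Possama\"i and Saplaouras \cite{PPS} to prove stability of backward equations, for which the Picard map is a contraction. Here each iteration loses a Malliavin derivative. We compensate for this by smoothing, in the manner of Nash \cite{Nash}, and then absorb the local error by comparing two time scales, as Davie \cite{Dav} does for rough differential equations. Related combinations of smoothing and absorption appear for rough partial differential equations in Bailleul and Gubinelli \cite{BG} and in Deya, Gubinelli, Hofmanov\'a and Tindel \cite{DGHT}.

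\medskip
Section \ref{sec:framework} contains the conditions and the notion of solution. The main theorems are stated and proved in Section \ref{sec:main}, which ends with the counterexamples. Section \ref{sec:examples} applies them to specific approximations. The $L^1$ theory is developed in Appendix \ref{app}.

\subsection*{General notation}
Let $W$ be a two-sided $m$-dimensional Brownian motion which generates the underlying $\sigma$-algebra. We set $H:=L^2(\R;\R^m)$ and write $W(h)$ for the Wiener integral of $h\in H$. Functions on $[0,T]$ are extended by zero. The Malliavin derivative is $D$, its adjoint is $\delta$, and $D_hF:=\langle DF,h\rangle$. The Ornstein--Uhlenbeck semigroup, with generator $-\delta D$, is $(Q_z)_{z\ge0}$. For $f\in\R^m$ and $h\in H^m$ we put $f\cdot h:=\sum_jf^jh^j$, and we regard $W(h)$ and $D_hF$ as vectors in $\R^m$.

The norm of $\R^m$ is Euclidean, while on the state space $\R^d$ we use $|z|:=\sum_a|z^a|$. For $\R^d$-valued $F$, we set $\|D^iF\|_p:=\sum_a\|D^iF^a\|_{L^p(\Omega;H^{\otimes i})}$. We write $\LL:=\bigcap_{p<\infty}L^p$, and $\DD^{i,p}$, $\DD^\infty$ for the usual Sobolev spaces. A \emph{test variable} is a function of finitely many $W(h)$ which is smooth and bounded together with all its derivatives. We refer to Nualart \cite{Nua} for Malliavin calculus. In particular, $\delta$ extends the It\^o integral, the Wick product with $W(h)$ is
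\[
F\diamond W(h)=\delta(Fh),\qquad\text{which equals } FW(h)-D_hF\text{ for }F\in\DD^{1,2},
\]
and Meyer's inequalities \cite[Proposition 1.5.7]{Nua} give, for $i\ge0$ and $1<p<\infty$,
\begin{equation}\label{eq:meyer}
\|D^i\delta(U)\|_p\le c_{i,p}\sum_{l\le i+1}\|D^lU\|_p .
\end{equation}

\section{Framework}\label{sec:framework}

Fix $T>0$ and $x\in\R^d$. The following conditions are in force throughout.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} The functions $b:[0,T]\times\R^d\to\R^d$ and $\sigma^a:[0,T]\times\R\to\R^m$, $a=1,\dots,d$, are Borel and $L$-Lipschitz in the space variable, and $|b(t,0)|\le L$, $|\sigma^a(t,0)|\le L$. The $a$-th row of $\sigma(t,z)$ is $\sigma^a(t,z^a)$.
\item\label{F2} A \emph{noise} is an element $k$ of $L^1([0,T];H^m)$. It defines the absolutely continuous Gaussian process $W^k_t:=W(\int_0^tk_s\,\ud s)$.
\end{enumerate}
For $d=1$, which is the case of the conjecture, \ref{F1} is the usual Lipschitz condition. A coefficient is called \emph{smooth} if it is $C^\infty$ in the space variable and each of its space derivatives of order at least one is bounded. No regularity in time is required.

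\begin{notation}
For a noise $k$, a bounded Borel function $f:[0,T]\to\R^m$ and a Borel set $A\subset[0,T]$, let
\begin{gather*}
R_kf:=\int_0^Tf_t\cdot k_t\,\ud t\in H,\qquad \|k\|_A:=\sup\big\{|R_kf|_H:|f|\le\one_A\big\},\\
\kappa_t:=1+|k_t|_{H^m},\qquad V(k):=\sum_{i,j}\int_0^T\!\!\int_0^T|\langle k^i_s,k^j_t\rangle|\,\ud s\,\ud t .
\end{gather*}
Thus $\int f\cdot\ud W^k=W(R_kf)$, and $V(k)$ is the total variation of the covariance of $W^k$.
\end{notation}

The Wick equation driven by $W^k$, started at time $s$ from $F\in\LL$, reads
\begin{equation}\label{eq:wick}
u_t=F+I_{s,t}(u),\qquad I_{s,t}(u):=\int_s^tb(r,u_r)\,\ud r+\delta\Big(\int_s^t\sigma(r,u_r)\cdot k_r\,\ud r\Big).
\end{equation}
A \emph{solution} is a path $u\in C([s,T];\LL)$ such that, for every $t$, the last integral belongs to the domain of $\delta$ and \eqref{eq:wick} holds. An \emph{entropy} is a convex function $\eta\in C^2(\R)$ such that $\eta''$ has compact support. Given $\eta$, we denote by $\Psi^a(t,\cdot)$ a primitive of $\eta''\sigma^a(t,\cdot)$.

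\begin{definition}
A path $u\in C([s,T];\LL)$ with $u_s=F$ is an \emph{entropy solution} of \eqref{eq:wick} if, for every $a$, every entropy $\eta$, every test variable $\varphi\ge0$ and all $s\le t_1\le t_2\le T$,
\begin{multline}\label{eq:entropy}
\E\big[\big(\eta(u^a_{t_2})-\eta(u^a_{t_1})\big)\varphi\big]\le\int_{t_1}^{t_2}\E\Big[\eta'(u^a_t)b^a(t,u_t)\varphi+\Psi^a(t,u^a_t)\cdot W(k_t)\varphi\\
+(\eta'\sigma^a-\Psi^a)(t,u^a_t)\cdot D_{k_t}\varphi\Big]\ud t .
\end{multline}
\end{definition}

\begin{remark}\label{rem:entropy}
\begin{enumerate}
\item The choice of the primitive is irrelevant, because $\E[W(h)\varphi]=\E[D_h\varphi]$.
\item With $\eta(z)=\pm z$, \eqref{eq:entropy} becomes the duality relation which defines $\delta$. Hence an entropy solution is a solution.
\item\label{rem:classical} A solution which is bounded in $\DD^{1,2}$ satisfies \eqref{eq:entropy} with equality, by the computation in Appendix \ref{app:visc} with $\nu=0$. Our results therefore apply to such solutions whenever they exist.
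\end{enumerate}
\end{remark}

The next two statements are proved in Appendix \ref{app}.

\begin{proposition}\label{prop:wp}
For every noise $k$, every $s\in[0,T]$ and every $F\in\LL$, equation \eqref{eq:wick} has a unique entropy solution.
\end{proposition}

We denote it by $(S_{s,t}F)_{t\ge s}$ and set $X^k_t:=S_{0,t}x$. By uniqueness, $S_{r,t}S_{s,r}=S_{s,t}$.

\begin{lemma}\label{lem:stab}
Let $\widetilde S$ and $\widetilde X^k$ correspond to the same noise and to another pair $(\tilde b,\tilde\sigma)$ satisfying \ref{F1}.
\begin{enumerate}
\item\label{stab1} If $\tilde\sigma=\sigma$, then $\|S_{s,t}F-\widetilde S_{s,t}\widetilde F\|_1\le\e^{LT}\big(\|F-\widetilde F\|_1+T\sup|b-\tilde b|\big)$.
\item\label{stab2} If $v\in C([s,t];\DD^\infty)$ satisfies $v_r=v_s+I_{s,r}(v)+\int_s^rg_z\,\ud z$, where $\sup_z\|g_z\|_2/\kappa_z<\infty$, then
\[
\|S_{s,t}v_s-v_t\|_1\le\e^{LT}\int_s^t\|g_z\|_1\,\ud z .
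\]
\item\label{stab3} If $\tilde b=b$ and $|\sigma^a-\tilde\sigma^a|\le\varepsilon\le1/2$ for all $a$, then, with $C$ depending only on $L$, $T$ and $d$,
\[
\sup_t\|X^k_t-\widetilde X^k_t\|_1\le C\,\frac{1+V(k)}{\log(1/\varepsilon)}\Big(1+\sup_t\|X^k_t\|_1+\sup_t\|\widetilde X^k_t\|_1\Big).
\]
\end{enumerate}
When $b=\tilde b=0$, the factors $\e^{LT}$ can be omitted.
\end{lemma}

For a sequence of noises $(k^n)_{n\ge1}$ we consider two conditions.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item\label{S1} $R_{k^n}f\to f$ in $H$ for every bounded Borel $f:[0,T]\to\R^m$. Equivalently, $\int f\cdot\ud W^{k^n}\to\int f\cdot\ud W$ in $L^2$.
\item\label{S2} $\sup_nV(k^n)<\infty$.
\end{enumerate}
Neither condition requires $W^{k^n}$ to be adapted, even approximately.

\section{Convergence of Wick approximations}\label{sec:main}

Here are the main results. The process $X$ is always the solution of the It\^o equation \eqref{eq:ito}.

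\begin{theorem}\label{thm:main}
Let $(k^n)_{n\ge1}$ satisfy \ref{S1}. If $\sigma$ is smooth, or if \ref{S2} holds, then
\begin{equation}\label{eq:conv}
\lim_{n\to\infty}\sup_{t\le T}\E\big|X^{k^n}_t-X_t\big|=0 .
\end{equation}
Conversely, if a sequence of noises satisfies \eqref{eq:conv} for $b=0$ and every smooth $\sigma$, then it satisfies \ref{S1}.
\end{theorem}

\begin{theorem}\label{thm:rate}
Let $b$ and $\sigma$ be smooth, with $\sigma$ independent of time. Let $c>0$, $\tau\in(0,1]$, and let $k$ be a noise such that
\begin{equation}\label{eq:jackson}
|R_kf-f|_H^2\le\frac c\tau\int_0^\tau|f(\cdot+z)-f|_H^2\,\ud z\qquad\text{for all bounded Borel }f:[0,T]\to\R^m .
\end{equation}
Then $\sup_{t\le T}\E|X^k_t-X_t|\le C\sqrt\tau$, where $C$ depends only on $c$, $x$, $T$, $b$ and $\sigma$.
\end{theorem}

\begin{theorem}\label{thm:counter}
Let $d=m=1$ and $b=0$. Let $\sigma$ be smooth and independent of time, with $\mathbb P[(\sigma\sigma'')(X_T)\ne0]>0$. There are noises $k^n\in C^\infty([0,T];H)$ such that $\E\sup_{t\le T}|W^{k^n}_t-W_t|^2\to0$, but
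\[
\liminf_{n\to\infty}\E\big|X^{k^n}_T-X_T\big|>0 .
\]
\end{theorem}

The hypothesis of Theorem \ref{thm:counter} holds whenever $\sigma(x)\neq0$ and $\sigma$ is not affine on the connected component of $\{\sigma\ne0\}$ containing $x$. Indeed, the law of $X_T$ charges every open subinterval of this component.

\subsection{Outline of the proof}

For smooth coefficients, $X$ is bounded in $\DD^\infty$ and solves the Wick equation up to a defect:
\begin{equation}\label{eq:defect}
X_t=x+I_{0,t}(X)+\Delta^k_t,\qquad\Delta^k_t:=\delta\Big(\sigma(\cdot,X_\cdot)\one_{[0,t]}-\int_0^t\sigma(r,X_r)\cdot k_r\,\ud r\Big).
\end{equation}
Under \ref{S1} the defect tends to zero uniformly in time. In general it has infinite variation, so Lemma \ref{lem:stab}\ref{stab2} does not apply. The heart of the paper is the following estimate, which only requires the defect to be uniformly small.

\begin{proposition}\label{prop:key}
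Let $b$ and $\sigma$ be smooth, let $\|k\|_{[0,T]}\le M$ and $\alpha\in(0,1]$. Suppose that $Y,\Gamma\in C([0,T];\DD^\infty)$ satisfy, for all $s\le t$ and all integers $i\ge0$, $p\ge2$,
\[
Y_t-Y_s=I_{s,t}(Y)+\alpha(\Gamma_t-\Gamma_s),\qquad\|D^iY_t\|_p+\|D^i\Gamma_t\|_p\le B_{i,p}.
\]
Then $\sup_{t\le T}\|S_{0,t}Y_0-Y_t\|_1\le C\alpha$, where $C$ depends only on $M$, $(B_{i,p})$, $T$, $b$ and $\sigma$.
\end{proposition}

We work in this setting until the end of Subsection \ref{sub:tail}. A constant is \emph{admissible} if it depends only on the quantities just listed. In particular, it depends neither on $\alpha$ nor on $\int_0^T\kappa_t\,\ud t$. We study the normalised error $(u-Y)/\alpha$, whose flow and increments are
\[
\hS_{s,t}F:=\frac{S_{s,t}(Y_s+\alpha F)-Y_t}\alpha,\qquad J_{s,t}(w):=\frac{I_{s,t}(Y+\alpha w)-(Y_t-Y_s)}\alpha .
\]
The maps $\hS_{s,t}$ form a flow and are $\e^{LT}$-Lipschitz in $L^1$, and $J_{s,t}=J_{s,r}+J_{r,t}$. By telescoping, for every $\LL$-valued path $w$ and every partition $s=t_0<\dots<t_N=t$,
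\begin{equation}\label{eq:telescope}
\|\hS_{s,t}w_s-w_t\|_1\le\e^{LT}\sum_{l<N}\|\hS_{t_l,t_{l+1}}w_{t_l}-w_{t_{l+1}}\|_1 .
\end{equation}
The Picard iterates started from $F\in\DD^\infty$ are
\[
P^0_{s,t}F:=F,\qquad P^{j+1}_{s,t}F:=F+J_{s,t}(P^j_{s,\cdot}F).
\]
We do not let $j$ tend to infinity. Instead, we show that one fixed iterate approximates $\hS$ on short intervals, uniformly in $k$. Its error on one interval is bounded by its errors on much shorter ones, on each of which the iteration is restarted from a smoothed value. Subsection \ref{sub:apriori} provides the required estimates, Subsection \ref{sub:tail} closes the recursion, and Subsection \ref{sub:proofs} deduces Theorems \ref{thm:main} and \ref{thm:rate}.

\subsection{Uniform \emph{a priori} estimates}\label{sub:apriori}

\begin{lemma}\label{lem:groth}
Let $E$ be a separable Hilbert space, $p\ge2$, $A\subset[0,T]$ a Borel set, and $f:A\to L^p(\Omega;E^m)$ bounded and strongly measurable. Then
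\[
\Big\|\sum_j\int_Af^j_r\otimes k^j_r\,\ud r\Big\|_{L^p(\Omega;E\otimes H)}\le2m\|k\|_A\sup_{r\in A}\|f_r\|_p .
\]
\end{lemma}

\begin{proof}
We use the little Grothendieck theorem \cite[Section 5]{Pis}. It states that, if $h_1,\dots,h_N\in H$ satisfy $|\sum c_lh_l|\le K\max|c_l|$ for all $c\in\R^N$, then there are $\lambda_l\ge0$ with sum one such that
\[
\Big|\sum c_lh_l\Big|^2\le\frac\pi2K^2\sum\lambda_lc_l^2\qquad\text{for all }c\in\R^N .
\]
Expanding in an orthonormal basis, we may take the $c_l$ in $E$. Fix $j$ and suppose that $f^j=\sum Z_l\one_{A_l}$ for a finite partition $(A_l)$ of $A$. We apply the theorem with $h_l=\int_{A_l}k^j_r\,\ud r$, $K=\|k\|_A$ and $c_l=Z_l$. Minkowski's inequality in $L^{p/2}$ bounds the $j$-th term by $2\|k\|_A\max_l\|Z_l\|_p$. Dominated convergence gives the general case.
\end{proof}

The integrands below are functions such as $r\mapsto\sigma(r,v_r)$ with $v\in C([s,t];\DD^\infty)$. They are bounded in every $\DD^{i,p}$, and strongly measurable by Pettis' theorem. We measure the length of an interval by
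\[
\ell(s,t):=t-s+\|k\|_{[s,t]}^2 .
\]

\begin{lemma}\label{lem:partition}
For every $\varepsilon>0$, the interval $[s,t]$ can be divided into at most $1+\ell(s,t)/\varepsilon$ intervals $[r,r']$ with $\ell(r,r')\le\varepsilon$.
\end{lemma}

\begin{proof}
The function $\ell$ is continuous, since $k$ is integrable. If $|f|\le\one_{[s,r)}$ and $|g|\le\one_{[r,t]}$, then
\[
|R_kf|^2+|R_kg|^2=\tfrac12\big(|R_k(f+g)|^2+|R_k(f-g)|^2\big)\le\|k\|^2_{[s,t]} .
\]
Hence $\ell(s,r)+\ell(r,t)\le\ell(s,t)$. It remains to cut off, from left to right, intervals on which $\ell=\varepsilon$.
\end{proof}

\begin{notation}
Let $\Lambda\ge1$ and $\beta>0$. We write $G=O_\Lambda(\beta)$ if $\|D^iG\|_p\le C_{i,p}\beta\Lambda^i$ for all $i\ge0$ and $p\ge2$. We call $G$ \emph{$\Lambda$-moderate} if $\|D^iG\|_p\le C_{i,p}\Lambda^{i\vee1}$ for all such $i$ and $p$. In both cases the $C_{i,p}$ are admissible, and hence independent of $\Lambda$. For paths, the bounds are uniform in time. We also need a class of moderate variables with fixed constants:
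\[
\cK_\Lambda:=\big\{F\in\DD^\infty:\|D^iF\|_p\le2^{18}d\sqrt{i!}\,\Lambda^{i\vee1}\text{ for all }i\ge0,\ p\ge2\big\}.
\]
\end{notation}

These properties persist when $\Lambda$ is increased. A variable which is $O_\Lambda(1)$ is $\Lambda$-moderate, and a $\Lambda$-moderate variable is $O_\Lambda(\Lambda)$. The Leibniz rule and H\"older's inequality give $O_\Lambda(\beta)O_\Lambda(\beta')=O_\Lambda(\beta\beta')$. Finally, if $G$ is $\Lambda$-moderate and $\phi$ is bounded together with all its derivatives, then $\phi(G)=O_\Lambda(1)$. Indeed, for $i\ge1$, $D^i\phi(G)$ is a sum of bounded multiples of tensor products of derivatives of components of $G$, whose orders are positive and add up to $i$.

\begin{lemma}\label{lem:picard}
Let $\ell(s,t)\le\Lambda^{-4}$.
\begin{enumerate}
\item\label{pic1} If $w,w'\in C([s,t];\DD^\infty)$ are $\Lambda$-moderate and $w-w'=O_\Lambda(\beta)$, then $J_{r,z}(w)-J_{r,z}(w')=O_\Lambda(\beta/\Lambda)$ for $s\le r\le z\le t$.
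\item\label{pic2} If $F\in\cK_\Lambda$ and $0\le j\le17$, then, on $[s,t]$, the path $P^j_{s,\cdot}F$ is $\Lambda$-moderate, and
\[
P^j_{s,\cdot}F-F=O_\Lambda(1),\qquad P^{j+1}_{s,\cdot}F-P^j_{s,\cdot}F=O_\Lambda(\Lambda^{-j}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The variables $Y_r+\alpha(\theta w_r+(1-\theta)w'_r)$, $\theta\in[0,1]$, are $\Lambda$-moderate. The first derivatives of $b$ and $\sigma$ at these points are therefore $O_\Lambda(1)$. Integrating in $\theta$, we get
\begin{equation}\label{eq:coefdiff}
\phi(r,Y_r+\alpha w_r)-\phi(r,Y_r+\alpha w'_r)=O_\Lambda(\alpha\beta),\qquad\phi\in\{b,\sigma\}.
\end{equation}
Integration against $\ud r$ contributes a factor $t-s\le\Lambda^{-4}$. By Lemma \ref{lem:groth}, applied to each Malliavin derivative, integration against $k_r\,\ud r$ contributes a factor $\|k\|_{[s,t]}\le\Lambda^{-2}$. By \eqref{eq:meyer}, the operator $\delta$ contributes a factor $\Lambda$. This proves \ref{pic1}.

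We have $J_{s,z}(0)=\Gamma_s-\Gamma_z=O_\Lambda(1)$. As $F=O_\Lambda(\Lambda)$, part \ref{pic1} gives $P^1_{s,z}F-F=J_{s,z}(F)=O_\Lambda(1)$. Now \ref{pic2} follows from \ref{pic1} by induction on $j$.
\end{proof}

The next lemma resets the constants of a moderate variable, at the price of a larger $\Lambda$.

\begin{lemma}\label{lem:smooth}
If $G$ is $\Lambda$-moderate, there is $\widetilde G\in\cK_{\Lambda^4}$ with $G-\widetilde G=O_{\Lambda^4}(\Lambda^{-17})$.
\end{lemma}

\begin{proof}
We treat each component separately. For bounded $Z$ and $z>0$,
\begin{equation}\label{eq:OU}
|D^iQ_zZ|_{H^{\otimes i}}\le\sqrt{i!}\,z^{-i/2}\|Z\|_\infty\qquad\text{a.s.}
\end{equation}
Indeed, by Mehler's formula, $D^iQ_zZ(\omega)=(\e^{2z}-1)^{-i/2}\,i!\,g_i$, where $g_i$ is the $i$-th chaos kernel of $\omega'\mapsto Z(\e^{-z}\omega+\sqrt{1-\e^{-2z}}\,\omega')$, and $i!|g_i|^2\le\|Z\|_\infty^2$.

Let $z:=\Lambda^{-4}$, $\Pi:=1-(1-Q_z)^{18}$ and $\widetilde G:=\Pi(G\one_{\{|G|\le\Lambda^2\}})$. The operator $\Pi$ is a linear combination of $Q_z,Q_{2z},\dots,Q_{18z}$, and the absolute values of its coefficients add up to less than $2^{18}$. By \eqref{eq:OU},
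\[
|D^i\widetilde G|\le2^{18}\sqrt{i!}\,\Lambda^{2i+2}\le2^{18}\sqrt{i!}\,(\Lambda^4)^{i\vee1},
\]
as required. Next,
\[
G-\widetilde G=\Pi(G\one_{\{|G|>\Lambda^2\}})+(1-Q_z)^{18}G .
\]
The argument for \eqref{eq:OU} also gives $|D^iQ_zZ|\le\sqrt{i!}\,z^{-i/2}(Q_zZ^2)^{1/2}$ for $Z\in\LL$, whence $\|D^i\Pi Z\|_p\le C_i\Lambda^{2i}\|Z\|_p$ for $p\ge2$. Since $\|G\one_{\{|G|>\Lambda^2\}}\|_p\le\Lambda^{-36}\|G\|_{19p}^{19}\le C_p\Lambda^{-17}$, the first term is $O_{\Lambda^2}(\Lambda^{-17})$. The second term equals
\[
\int_{[0,z]^{18}}Q_{z_1+\dots+z_{18}}(\delta D)^{18}G\,\ud z_1\cdots\ud z_{18}.
\]
The semigroup does not increase any of the seminorms $\|D^i\cdot\|_p$, and $(\delta D)^{18}G=O_\Lambda(\Lambda^{37})$ by \eqref{eq:meyer}. As $z^{18}=\Lambda^{-72}$, this term is $O_\Lambda(\Lambda^{-35})$.
\end{proof}

\subsection{The tail of the Picard scheme is uniformly small}\label{sub:tail}

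For $\Lambda\ge1$, define
\[
\Err(\Lambda):=\sup\big\{\|\hS_{s,t}F-P^{17}_{s,t}F\|_1:F\in\cK_\Lambda,\ \ell(s,t)\le\Lambda^{-4}\big\}.
\]

\begin{lemma}\label{lem:tail}
There is an admissible $C$ such that $\Err(\Lambda)\le C\Lambda^{-5}$ for all $\Lambda\ge\Lambda_0:=(4\e^{LT})^{1/3}$.
\end{lemma}

\begin{proof}
Let $F\in\cK_\Lambda$ and $\ell(s,t)\le\Lambda^{-4}$. Put $w:=P^{17}_{s,\cdot}F$ and $w':=P^{16}_{s,\cdot}F$. By Lemma \ref{lem:picard}, both paths are $\Lambda$-moderate and $w-w'=O_\Lambda(\Lambda^{-16})$.

\medskip
\emph{Step 1: a bound which depends on the noise.} Let $v:=Y+\alpha w$ and $v':=Y+\alpha w'$. Then $v_r=v_s+I_{s,r}(v')$. Hence Lemma \ref{lem:stab}\ref{stab2} applies to $v$, with
\[
g_r=b(r,v'_r)-b(r,v_r)+\delta\big((\sigma(r,v'_r)-\sigma(r,v_r))\cdot k_r\big).
\]
By \eqref{eq:coefdiff} and \eqref{eq:meyer}, $\|g_r\|_2\le C\alpha\Lambda^{-15}\kappa_r$. Thus $\Err(\Lambda)\le C\Lambda^{-15}\int_0^T\kappa_r\,\ud r$. We only retain that
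\[
\Err^\star:=\sup_{\Lambda\ge\Lambda_0}\Lambda^5\Err(\Lambda)<\infty .
\]

\emph{Step 2: the error on a shorter interval.} Let $[r,r']\subset[s,t]$ satisfy $\ell(r,r')\le\Lambda^{-16}$. For $z\in[r,r']$, Lemma \ref{lem:picard}\ref{pic1} gives
\begin{equation}\label{eq:localdefect}
w_z-w_r-J_{r,z}(w)=J_{r,z}(w')-J_{r,z}(w)=O_\Lambda(\Lambda^{-17}).
\end{equation}
By Lemma \ref{lem:smooth}, there is $G\in\cK_{\Lambda^4}$ with $w_r-G=O_{\Lambda^4}(\Lambda^{-17})$. Set $E^j_z:=w_z-P^j_{r,z}G$. Then
\begin{align*}
E^0_z&=(w_z-F)-(w_r-F)+(w_r-G)=O_{\Lambda^4}(1),\\
E^{j+1}_z&=(w_r-G)+\big(w_z-w_r-J_{r,z}(w)\big)+\big(J_{r,z}(w)-J_{r,z}(P^j_{r,\cdot}G)\big).
\end{align*}
On $[r,r']$ we may use Lemma \ref{lem:picard} with $\Lambda^4$ in place of $\Lambda$. Together with \eqref{eq:localdefect}, it shows by induction that $E^j=O_{\Lambda^4}(\Lambda^{-17}+\Lambda^{-4j})$ for $j\le17$. Consequently,
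\begin{equation}\label{eq:onestep}
\|\hS_{r,r'}w_r-w_{r'}\|_1\le\e^{LT}\|w_r-G\|_1+\|\hS_{r,r'}G-P^{17}_{r,r'}G\|_1+\|E^{17}_{r'}\|_1\le\Err(\Lambda^4)+C\Lambda^{-17},
\end{equation}
where $C$ is admissible.

\medskip
\emph{Step 3: absorption.} By Lemma \ref{lem:partition}, $[s,t]$ can be divided into at most $2\Lambda^{12}$ intervals as in Step 2. From \eqref{eq:telescope} and \eqref{eq:onestep} we obtain
\[
\Err(\Lambda)\le2\e^{LT}\Lambda^{12}\big(\Err(\Lambda^4)+C\Lambda^{-17}\big).
\]
For $\Lambda\ge\Lambda_0$ this implies
\[
\Lambda^5\Err(\Lambda)\le2\e^{LT}\Lambda^{-3}\Err^\star+2\e^{LT}C\le\tfrac12\Err^\star+2\e^{LT}C .
\]
Since $\Err^\star$ is finite, we conclude that $\Err^\star\le4\e^{LT}C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Divide $[0,t]$ into at most $1+(T+M^2)\Lambda_0^4$ intervals $[r,r']$ with $\ell(r,r')\le\Lambda_0^{-4}$. Since $0\in\cK_{\Lambda_0}$, Lemmata \ref{lem:picard} and \ref{lem:tail} show that $\|\hS_{r,r'}0\|_1\le\Err(\Lambda_0)+\|P^{17}_{r,r'}0\|_1$ is bounded by an admissible constant. By \eqref{eq:telescope} with $w=0$, so is $\|\hS_{0,t}0\|_1=\alpha^{-1}\|S_{0,t}Y_0-Y_t\|_1$.
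\end{proof}

\subsection{Estimating the defect and proving Theorems \ref{thm:main} and \ref{thm:rate}}\label{sub:proofs}

For $f$ as in Lemma \ref{lem:groth} with $A=[0,T]$, we still write $R_kf$ for the integral appearing there. We also regard $f$ itself as an element of $L^p(\Omega;E\otimes H)$. By Minkowski's inequality, its norm is at most $(\int\|f_r\|_p^2\,\ud r)^{1/2}$.

\begin{lemma}\label{lem:VHS}
Under \ref{S1}, we have $\sup_n\|k^n\|_{[0,T]}<\infty$ and, for every such $f$,
\[
\lim_{n\to\infty}\sup_{t\le T}\big\|R_{k^n}(f\one_{[0,t]})-f\one_{[0,t]}\big\|_p=0 .
\]
\end{lemma}

\begin{proof}
The first claim is the uniform boundedness principle. The $H$-valued measures $A\mapsto\int_Ak^{n,j}_r\,\ud r$ are absolutely continuous and converge on every Borel set. By the Vitali--Hahn--Saks theorem \cite[Theorem III.7.2]{DS}, they are absolutely continuous uniformly in $n$. Writing a bounded function as an integral of indicators of its level sets, we deduce that
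\[
\mu(\varepsilon):=\sup_n\sup_{\mathrm{Leb}(A)\le\varepsilon}\|k^n\|_A\longrightarrow0\qquad\text{as }\varepsilon\to0 .
\]
For bounded deterministic $f$, the maps $t\mapsto R_{k^n}(f\one_{[0,t]})$ are therefore equicontinuous. They converge pointwise, hence uniformly. This proves the second claim for simple functions $f:[0,T]\to L^p(\Omega;E^m)$.

In general, Egorov's theorem provides a set $A$ with $\mathrm{Leb}(A)\le\varepsilon$ and a simple function $f'$, vanishing on $A$, such that $\|f_r-f'_r\|_p\le\varepsilon$ for $r\notin A$. By Lemma \ref{lem:groth}, the contribution of $f-f'$ is at most $C(\varepsilon+\sqrt\varepsilon+\mu(\varepsilon))$, uniformly in $n$ and $t$.
\end{proof}

If $b$ and $\sigma$ are smooth, then $\sup_t\|D^iX_t\|_p<\infty$ for all $i$ and $p$; see \cite[Theorem 2.2.2]{Nua} and its proof. By \eqref{eq:ito} and \eqref{eq:meyer}, it follows that
\begin{equation}\label{eq:holder}
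\|D^i(X_t-X_s)\|_p\le C_{i,p}|t-s|^{1/2}.
\end{equation}
In particular, $X$ and the defect $\Delta^k$ in \eqref{eq:defect} belong to $C([0,T];\DD^\infty)$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Smooth $b$ and $\sigma$.} For $j\ge2$, let $\varepsilon_n(j):=\sup_t\sum_{i\le j}\|D^i\Delta^{k^n}_t\|_j$. By \eqref{eq:meyer} and Lemma \ref{lem:VHS}, applied to the Malliavin derivatives of $\sigma(r,X_r)$, we have $\varepsilon_n(j)\to0$ for every $j$. Put
\[
\alpha_n:=\frac1n\vee\sum_{j\ge2}2^{-j}\big(1\wedge\varepsilon_n(j)\big).
\]
Then $\alpha_n\in(0,1]$, $\alpha_n\to0$, and $\sup_n\varepsilon_n(j)/\alpha_n<\infty$ for every $j$. Proposition \ref{prop:key}, with $Y=X$ and $\Gamma=\Delta^{k^n}/\alpha_n$, bounds the error in \eqref{eq:conv} by $C\alpha_n$.

\medskip
\emph{Lipschitz $b$ and smooth $\sigma$.} Mollification in the space variable gives a smooth $b^\varepsilon$ with $|b^\varepsilon-b|\le\varepsilon\le1$, which satisfies \ref{F1} with $L+1$. By Lemma \ref{lem:stab}\ref{stab1}, replacing $b$ with $b^\varepsilon$ changes $X^{k^n}_t$ by at most $C\varepsilon$ in $L^1$, uniformly in $n$ and $t$. The same is true of $X_t$, by Gronwall's lemma. We let $n\to\infty$ and then $\varepsilon\to0$.

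\medskip
\emph{Lipschitz $\sigma$ under \ref{S2}.} Mollify $\sigma$ in the same way, and let $X^{n,\varepsilon}$ and $X^\varepsilon$ be the corresponding Wick and It\^o solutions. Set $\zeta_n:=\sup_t\|X^{k^n}_t-X^{n,\varepsilon}_t\|_1<\infty$. By Lemma \ref{lem:stab}\ref{stab3},
\[
\zeta_n\le\frac C{\log(1/\varepsilon)}\Big(1+\zeta_n+2\sup_t\|X^{n,\varepsilon}_t\|_1\Big),
\]
with $C$ independent of $n$ and $\varepsilon$. We already know that $X^{n,\varepsilon}\to X^\varepsilon$ in $C([0,T];L^1)$ as $n\to\infty$, and $X^\varepsilon\to X$ in the same space as $\varepsilon\to0$. For small $\varepsilon$ we get $\limsup_n\zeta_n\le C'/\log(1/\varepsilon)$, and \eqref{eq:conv} follows.

\medskip
\emph{The converse.} Take $b=0$ and $\sigma^a(t,z)=f(t)$. By Remark \ref{rem:entropy}\ref{rem:classical}, each component of $X^{k^n}_T-X_T$ equals $W(R_{k^n}f-f)$. Its $L^1$ norm is $\sqrt{2/\pi}\,|R_{k^n}f-f|_H$.
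\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Condition \eqref{eq:jackson} gives $\|k\|_{[0,T]}\le(1+2\sqrt c)\sqrt T$. For $f$ as in Lemma \ref{lem:groth}, it also gives
\[
\|R_kf-f\|_p^2\le\frac c\tau\int_0^\tau\!\!\int_\R\|f_{r+z}-f_r\|_p^2\,\ud r\,\ud z .
\]
For simple $f$ this follows by expanding in a basis of $E$ and using Minkowski's inequality, and it extends by dominated convergence. Take $f_r=D^i\sigma^a(X^a_r)\one_{[0,t]}(r)$. By \eqref{eq:holder}, the inner integral is at most $C_{i,p}z$. Hence \eqref{eq:meyer} yields $\|D^i\Delta^k_t\|_p\le C_{i,p}\sqrt\tau$, and Proposition \ref{prop:key} applies with $\alpha=\sqrt\tau$.
\end{proof}

\subsection{On the role of the conditions}

\subsubsection{Uniform convergence of the noises is not sufficient}
As in \cite{McS,Sus}, we add many small loops to a convergent approximation. The loops are drawn in $H$, so they are available even when $m=1$.

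\begin{proof}[Proof of Theorem \ref{thm:counter}]
Since $b=0$ and $\sigma$ does not depend on time, \eqref{eq:entropy} is invariant under absolutely continuous reparametrisations of the path $K_t:=\int_0^tk_s\,\ud s$, and the flow is a contraction in $L^1$.

\medskip
\emph{Step 1: one loop.} Let $e_1,e_2\in L^2([0,T])$ be orthonormal. For $G,G'\in\DD^\infty$ put $\mathcal A_i(G):=\delta(\sigma(G)e_i)$ and $\mathcal A_i'(G)G':=\delta(\sigma'(G)G'e_i)$. The path
\[
r\longmapsto G\pm r\mathcal A_i(G)+\tfrac{r^2}2\mathcal A_i'(G)\mathcal A_i(G)
\]
solves the equation with constant noise $\pm e_i$ up to a residual $g_r$ of order $r^2$. By Lemma \ref{lem:stab}\ref{stab2}, its value at time $\varepsilon\le1$ is within $C\varepsilon^3$ of the entropy solution in $L^1$. This is uniform for $G$ in bounded subsets of $\DD^\infty$, and the values of the path then remain in a bounded subset of $\DD^\infty$.

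Let $\mathcal L_\varepsilon$ be the solution map along the square with successive sides $\varepsilon e_1$, $\varepsilon e_2$, $-\varepsilon e_1$, $-\varepsilon e_2$. Composing the four expansions and using the contraction property, we obtain, with the same uniformity,
\begin{equation}\label{eq:loop}
\|\mathcal L_\varepsilon G-G-\varepsilon^2\Xi(G)\|_1\le C\varepsilon^3,\qquad\Xi(G):=\mathcal A_2'(G)\mathcal A_1(G)-\mathcal A_1'(G)\mathcal A_2(G).
\end{equation}
If $\phi$ is a primitive of $\sigma\sigma''$, then $\sigma'(G)\mathcal A_i(G)=\delta((\sigma\sigma')(G)e_i)+D_{e_i}\phi(G)$. The operators $\delta(\,\cdot\,e_1)$ and $\delta(\,\cdot\,e_2)$ commute, and so do $D_{e_1}$ and $D_{e_2}$. Therefore
\[
\Xi(G)=(\sigma\sigma'')(G)\big(W(e_2)D_{e_1}G-W(e_1)D_{e_2}G\big).
\]

\emph{Step 2: choice of the plane.} Let $F:=X_T$. For $s\le T$,
\[
D_sF=\sigma(X_s)\exp\Big(\int_s^T\sigma'(X_r)\,\ud W_r-\frac12\int_s^T\sigma'(X_r)^2\,\ud r\Big).
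\]
Thus $DF\ne0$ on the event $\{(\sigma\sigma'')(F)\ne0\}$. Suppose that $\Xi(F)=0$ for every pair of vectors from an orthonormal basis $(e_i)$ of $L^2([0,T])$. On that event, $(W(e_i))_i$ would be a multiple of $(D_{e_i}F)_i$, hence square summable. This has probability zero. So we can fix $e_1,e_2$ with $\|\Xi(F)\|_1>0$.

\medskip
\emph{Step 3: many loops.} The variables $G_r:=F+r\Xi(F)$, $r\in[0,1]$, are bounded in $\DD^\infty$, and $\|\Xi(G_r)-\Xi(F)\|_1\le Cr$. By \eqref{eq:loop}, $\|\mathcal L_\varepsilon G_r-G_{r+\varepsilon^2}\|_1\le C(r\varepsilon^2+\varepsilon^3)$. Let $\lambda\in(0,1]$ and $\varepsilon:=\sqrt{\lambda/n}$. Summing over $n$ loops gives $\|\mathcal L_\varepsilon^nF-G_\lambda\|_1\le C(\lambda^2+\lambda\varepsilon)$. We fix $\lambda$ so small that $\lambda\|\Xi(F)\|_1-C\lambda^2>0$.

\medskip
\emph{Step 4: the noises.} Let $T_n:=T-T/n$, $n\ge2$. On $[0,T_n]$, let $K^n$ be the polygonal path which takes the value $\one_{[0,lT/n]}$ at time $lT_n/n$, for $0\le l\le n$. On $[T_n,T]$, let it run $n$ times around the square. We make $K^n$ infinitely differentiable by reparametrising each side, and set $k^n:=\dot K^n$. The loops move $W^{k^n}$ by at most $\varepsilon(|W(e_1)|+|W(e_2)|)$, so $\E\sup_t|W^{k^n}_t-W_t|^2\to0$.

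Polygonal noises satisfy \ref{S1}; see Subsection \ref{sub:poly}. Hence $X^{k^n}_{T_n}\to F$ in $L^1$, by Theorem \ref{thm:main} and reparametrisation. Since $X^{k^n}_T=\mathcal L^n_\varepsilon X^{k^n}_{T_n}$, we conclude that
\[
\liminf_{n\to\infty}\|X^{k^n}_T-F\|_1\ge\lambda\|\Xi(F)\|_1-C\lambda^2>0.\qedhere
\]
\end{proof}

\subsubsection{The entropy condition cannot be omitted}

\begin{proposition}\label{prop:nonunique}
Let $d=m=1$, $b=0$, $\sigma(z)=\cos z$, $x=0$ and $T=2\pi$. For a unit vector $e\in H$, let $k_t=e$ on $[0,\pi]$ and $k_t=-e$ on $(\pi,2\pi]$. Then the Wick equation started from $x$ has at least two solutions, and none of its solutions is bounded in $\DD^{1,2}$.
\end{proposition}

\begin{proof}
Let $u$ be the entropy solution. We claim that \eqref{eq:entropy} is not always an equality on $[0,\pi]$. This suffices. Indeed, $\bar u_t:=u_{t\wedge(2\pi-t)}$ is a solution, and \eqref{eq:entropy} for $\bar u$ on $[\pi,2\pi]$ is the reverse of \eqref{eq:entropy} for $u$ on $[0,\pi]$. So $\bar u$ is not the entropy solution. The second assertion follows from Remark \ref{rem:entropy}\ref{rem:classical}.

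By the construction in Appendix \ref{app}, $u_t=U(t,W(e))$ for a Borel function $U$. Let $\chi_t(y,z):=\one_{\{z<U(t,y)\}}$, and let $\gamma$ be the standard Gaussian density. Suppose that equality always holds. By linearity it then holds whenever $\eta'=\zeta\in C_c^\infty(\R)$ and $\varphi=\psi(W(e))$ with $\psi\in C^\infty_c(\R)$. This means that
\[
\frac{\ud}{\ud t}\iint\chi_t\,\psi(y)\zeta(z)\gamma(y)\,\ud y\,\ud z=\iint\chi_t\,\mathbf v\cdot\nabla\big(\psi(y)\zeta(z)\big)\gamma(y)\,\ud y\,\ud z,\qquad\mathbf v(y,z):=(-\sin z,\,y\cos z).
\]
As $\operatorname{div}(\gamma\mathbf v)=0$, we get $\partial_t\chi+\mathbf v\cdot\nabla\chi=0$ in the sense of distributions. The field $\mathbf v$ is smooth and complete. If $\Phi$ is its flow, then $\chi_\pi=\one_{\{z<0\}}\circ\Phi_\pi^{-1}$ almost everywhere. The origin is a fixed point, at which the differential of $\Phi_\pi$ is $-\mathrm{Id}$. For small $\varepsilon>0$, it follows that $\chi_\pi=1$ a.e.\ near $(0,\varepsilon)$ and $\chi_\pi=0$ a.e.\ near $(0,-\varepsilon)$. This is impossible, because $\chi_\pi$ is non-increasing in $z$.
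\end{proof}

\subsubsection{The remaining assumptions}
The requirement that $\sigma^a$ depend only on $z^a$ is used only in the $L^1$ theory of Appendix \ref{app}. Without it, \eqref{eq:wick} is a system of conservation laws which need not be hyperbolic, and we make no claim about it. We do not know whether \ref{S2} can be dropped for Lipschitz $\sigma$.

\section{Examples and applications}\label{sec:examples}

\subsection{Polygonal approximations}\label{sub:poly}
Let $W^k$ be the linear interpolation of $W$ along a partition of $[0,T]$. Then $R_k$ replaces $f$ with its average on each interval of the partition, and $V(k)=mT$. Conditions \ref{S1} and \ref{S2} hold whenever the mesh tends to zero. Thus \eqref{eq:conv} holds for all coefficients satisfying \ref{F1}, which extends the convergence theorems of \cite{HO,LS} to nonlinear diffusion coefficients. If all the intervals $A$ have length $\tau$, then
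\[
|R_kf-f|_H^2=\frac1{2\tau}\sum_A\int_A\!\int_A|f_t-f_s|^2\,\ud s\,\ud t,
\]
so \eqref{eq:jackson} holds with $c=1$. The rate in Theorem \ref{thm:rate} cannot be improved: for $d=m=1$, $b=0$ and $\sigma=1$, the error at time $\tau/2$ is a centred Gaussian variable with variance $\tau/4$.

\subsection{Mollified noise}
Let $\phi$ be a bounded function supported in $[-1,1]$, with integral one, and let $\dot W^k_t=\int\tau^{-1}\phi((t-s)/\tau)\,\ud W_s$. Then $R_kf=\int\phi(z)f(\cdot+\tau z)\,\ud z$ and $V(k)\le mT\|\phi\|_{L^1}^2$. By the Cauchy--Schwarz inequality, \eqref{eq:jackson} holds with $c=2\|\phi\|_{L^1}\|\phi\|_\infty$. As $\tau\to0$, we obtain convergence for all Lipschitz coefficients, and the rate $\sqrt\tau$ for those of Theorem \ref{thm:rate}.

\subsection{Orthonormal expansions}
Let $(e_i)_{i\ge1}$ be any orthonormal basis of $L^2([0,T];\R^m)$, and consider the partial sums
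\[
W^n_t:=\sum_{i\le n}W(e_i)\int_0^te_i(s)\,\ud s
\]
of the It\^o--Nisio series \cite{IN}. The operators $R_{k^n}$ are orthogonal projections which increase to the identity, so \ref{S1} holds. For smooth $\sigma$, the Wick approximations therefore converge to the It\^o solution along every basis, in every ordering. No commutation of the columns of $\sigma$ is needed, and no L\'evy area correction appears. With the ordinary product, by contrast, even the limit of the integrals can depend on the basis; see Cangiotti and Mazzucchi \cite{CM}.

Finally, suppose that each component of the white noise is projected on the functions $\cos(\pi jt/T)$, $0\le j<n$. Then \eqref{eq:jackson} holds with $\tau=T/n$ and $c=4$. To see this, apply Parseval's identity to the even $2T$-periodic extension of $f$, and note that $\tau^{-1}\int_0^\tau|\e^{\mathrm i\pi jz/T}-1|^2\,\ud z\ge1$ for $|j|\ge n$. Theorem \ref{thm:rate} then bounds the error by $Cn^{-1/2}$.

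\appendix

\section{Auxiliary results}\label{app}

We prove Proposition \ref{prop:wp} and Lemma \ref{lem:stab} by vanishing viscosity and doubling of variables, following \cite{Kru,Kuz}. The time argument of the coefficients is omitted. We fix an even entropy $\eta_1$ with $\eta_1(0)=0$ and $\eta_1'=1$ on $[1,\infty)$, and we set $\eta_\varepsilon(z):=\varepsilon\eta_1(z/\varepsilon)$. As $\varepsilon\to0$, we have $\eta_\varepsilon\to|\cdot|$ uniformly, while $\eta_\varepsilon'\to\sgn$ and $z\eta_\varepsilon''(z)\to0$ boundedly and pointwise.

\subsection{The viscous equation}\label{app:visc}

For $\nu>0$, consider
\begin{equation}\label{eq:visc}
\partial_tu^a=b^a(u)+\delta\big(\sigma^a(u^a)\cdot k_t-\nu\kappa_tDu^a\big),\qquad u_s=F\in\LL .
\end{equation}
In the clock $\kappa_t\,\ud t$, this is a parabolic equation with principal part $-\nu\delta D$. Its nonlinearity is uniformly Lipschitz from $L^2$ to the dual of $\DD^{1,2}$. The variational theory of linear parabolic equations \cite[Chapter 3]{LM} and the Banach fixed point theorem give a unique solution
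\[
u^\nu\in\mathcal W:=C([s,T];L^2)\cap L^2(\kappa_t\,\ud t;\DD^{1,2}).
\]
If $k$ and $F$ involve only finitely many Gaussian coordinates, then so does $u^\nu$, by uniqueness.

We shall use the usual chain rule, which follows by mollification in time. Let $Z\in\mathcal W$ satisfy $\partial_tZ=f+\delta(U)$, where $f/\kappa$ and $U/\kappa$ are square integrable for $\kappa_t\,\ud t\otimes\ud\mathbb P$. For every entropy $\eta$ and test variable $\varphi$,
\begin{equation}\label{eq:chain}
\frac{\ud}{\ud t}\E[\eta(Z)\varphi]=\E\big[f\eta'(Z)\varphi+\eta''(Z)\langle U,DZ\rangle\varphi+\eta'(Z)\langle U,D\varphi\rangle\big].
\end{equation}
Apply this to $Z=u^{\nu,a}$ and $\varphi\ge0$. We have
\[
\E\big[\eta''(Z)\sigma^a(Z)\cdot D_{k_t}Z\,\varphi\big]=\E\big[\Psi^a(Z)\cdot\big(W(k_t)\varphi-D_{k_t}\varphi\big)\big],
\]
and the term $-\nu\kappa_t\E[\eta''(Z)|DZ|^2\varphi]$ is non-positive. Hence $u^\nu$ satisfies \eqref{eq:entropy} with the additional integrand $-\nu\kappa_t\eta(u^a_t)\,\delta D\varphi$. For $\nu\ge0$, we call a path in $C([s,T];\LL)$ with this property a \emph{$\nu$-entropy solution}. By interpolation, the next lemma shows that $u^\nu$ is one.

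\begin{lemma}\label{lem:moments}
For every $p<\infty$, $\sup_t\|u^\nu_t\|_p$ is bounded in terms of $p$, $L$, $d$, $\int_0^T\kappa_t\,\ud t$ and the moments of $F$. The same bound holds if $k$ is replaced in \eqref{eq:visc} with a noise $l$ such that $|l_t|\le|k_t|$, while $\kappa$ is unchanged.
\end{lemma}

\begin{proof}
Let $\eta$ be an entropy with $\eta=0$ on $(-\infty,0]$ and $\eta'=1$ on $[1,\infty)$, so that $(z-1)^+\le\eta(z)\le z^+$. For $\lambda\ge0$, define $c$ by $c_s=\e^\lambda$ and $\dot c_t=(d+\lambda)L\kappa_t(2+c_t)$. Then $2+c_t\le\e^{C_0(1+\lambda)}$, with $C_0$ depending only on $L$, $d$ and $\int\kappa$. Write $u=u^\nu$ and $\Theta_t:=\sum_{a,\pm}\eta(\pm u^a_t-c_t)$. We have $|b^a(u_t)|\le dL(2+c_t)+L\Theta_t$.

We apply \eqref{eq:chain} to $Z=\pm u^a-c$ and $\varphi=1$. The primitive of $z\mapsto\eta''(\pm z-c_t)\sigma^a(z)$ which vanishes at zero is bounded by $L(2+c_t)\eta'(\pm z-c_t)$. After the same integration by parts as above, we obtain
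\begin{align*}
\frac{\ud}{\ud t}\E\eta(Z_t)&\le L\,\E\Theta_t+\E\Big[\eta'(Z_t)\Big(L(2+c_t)\big(d+|W(k_t)|\big)-\dot c_t\Big)\Big]\\
&\le L\,\E\Theta_t+L(2+c_t)\,\E\big(|W(k_t)|-\lambda\kappa_t\big)^+\le L\,\E\Theta_t+C\kappa_t\e^{C_0(1+\lambda)-\lambda^2/4}.
\end{align*}
Moreover, $\E\Theta_s\le\e^{-q\lambda}\sum_a\E|F^a|^{q+1}$ for every $q\ge0$. Gronwall's lemma gives
\[
\E\big(|u^a_t|-\e^{C_0(1+\lambda)}\big)^+\le C_q\e^{-q\lambda}\qquad\text{for all }q,\lambda\ge0 .
\]
As $C_0$ does not depend on $q$, all moments are bounded.
\end{proof}

\subsection{Proof of Proposition \ref{prop:wp}}

Let $u$ be any $\nu$-entropy solution started from $F$, with $\nu\ge0$. Take an orthonormal basis $(e_i)$ of $H$ and an integer $N$. Let $y:=(W(e_i))_{i\le N}$, with law $\gamma_N$, and let $l_t$ be the componentwise projection of $k_t$ on the span of $e_1,\dots,e_N$, which we identify with $\R^N$. Write $\E[F\,|\,y]=F_N(y)$. Let $v_t(y)$ solve \eqref{eq:visc} with noise $l$, viscosity $\nu'\kappa_t$, $\nu'>0$, and initial value $F_N(y)$. By Lemma \ref{lem:moments}, its moments are bounded uniformly in $N$ and $\nu'$.

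Fix $\rho\in(0,1)$ and $\theta:=\sqrt{1-\rho^2}$. On an extension of the probability space, let $y':=\rho y+\theta y''$, where $y''$ has law $\gamma_N$ and is independent of $W$. The law of $(W,y')$ has density
\[
\mathsf p(y,y')=\theta^{-N}\exp\Big(\frac{|y'|^2}2-\frac{|y'-\rho y|^2}{2\theta^2}\Big)
\]
with respect to $\mathbb P\otimes\gamma_N$, where the norms are Euclidean. This kernel is symmetric, and it is a test variable in each argument when the other is fixed. From now on $v_t$ stands for $v_t(y')$.

For fixed $t'$ and $y'$, we use the inequality for $u$ with the entropy $\eta_\varepsilon(\cdot-v^a_{t'})$ and the test variable $\mathsf p(\cdot,y')$, and integrate with respect to $\gamma_N(\ud y')$. For fixed $t$ and $\omega$, we use the inequality for $v$ with $\eta_\varepsilon(\cdot-u^a_t)$ and $\mathsf p(y,\cdot)$, and integrate with respect to $\mathbb P$. This bounds the increments of $\E\eta_\varepsilon(u^a_t-v^a_{t'})$ in each of the two time variables. We advance them alternately along a partition of $[s,t]$ and let the mesh tend to zero. Dominated convergence applies, since $u$ and $v$ are continuous in every $L^p$ and the expected integrands are bounded by a multiple of $\kappa$.

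For the entropy $\eta_\varepsilon(\cdot-c)$, we choose the primitive $\Psi^a$ which vanishes at $c$. It differs from $\eta_\varepsilon'(\cdot-c)\sigma^a(c)$ by at most $L\varepsilon$. Letting $\varepsilon\to0$, we find that $\E|u^a_t-v^a_t|-\E|u^a_s-v^a_s|$ is at most the time integral of the expectation of
\begin{multline}\label{eq:doubling}
\sgn(u^a-v^a)\Big[b^a(u)-b^a(v)+\big(\sigma^a(u^a)-\sigma^a(v^a)\big)\cdot Z+\sigma^a(v^a)\cdot W(k)-\sigma^a(u^a)\cdot\langle y',l\rangle\Big]\\
+(\nu+\nu')\kappa\,|u^a-v^a|\,\mathsf q(y,y').
\end{multline}
Here $\mathsf q=C_{N,\theta}(1+|y|^2+|y'|^2)$ is a bound for $|\delta D\mathsf p|/\mathsf p$ in either variable, and
\[
Z:=\frac{\langle\nabla_y\mathsf p+\nabla_{y'}\mathsf p,l\rangle}{\mathsf p}=\frac\rho{1+\rho}\langle y+y',l\rangle .
\]
We have used that $D_k\mathsf p=D_l\mathsf p$. The terms containing $\sigma^a$ in the square bracket add up to
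\[
\sigma^a(u^a)\cdot\frac{\langle\rho y-y',l\rangle}{1+\rho}+\sigma^a(v^a)\cdot\Big(\frac{\langle y-\rho y',l\rangle}{1+\rho}+W(k-l)\Big).
\]
Both fractions have $L^2$ norm at most $\theta|l|$. We sum \eqref{eq:doubling} over $a$ and use the Cauchy--Schwarz inequality and Gronwall's lemma. This gives
\[
\sup_t\E|u_t-v_t|\le C\Big(\E|F-F_N(y')|+\theta+\int_0^T|k_r-l_r|\,\ud r+(\nu+\nu')C_{N,\theta}\Big).
\]
The constant $C$ depends on $u$ only through $\sup_t\|u_t\|_2$, and it is independent of $N$, $\theta$, $\nu$ and $\nu'$.

Now let $u$ and $\bar u$ be a $\nu$-entropy and a $\bar\nu$-entropy solution started from $F$. Comparing both with the same $v$ and letting $\nu'\to0$, we obtain
\[
\sup_t\|u_t-\bar u_t\|_1\le C\Big(\|F-F_N(y)\|_1+\int_0^T|k_r-l_r|\,\ud r+\E|F_N(y)-F_N(y')|+\theta+(\nu+\bar\nu)C_{N,\theta}\Big).
\]
The first two terms are small for large $N$. For fixed $N$, the next two are small for small $\theta$, by the strong continuity of the Ornstein--Uhlenbeck semigroup in $L^2(\gamma_N)$. Taking $\nu=\bar\nu=0$ proves uniqueness. The estimate also shows that $(u^\nu)$ is Cauchy in $C([s,T];L^1)$ as $\nu\to0$. By Lemma \ref{lem:moments}, it converges in $C([s,T];L^p)$ for every $p$, and its limit satisfies \eqref{eq:entropy}.\qed

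\subsection{Proof of Lemma \ref{lem:stab}}

It suffices to prove the estimates for the viscous solutions $u$ and $\tilde u$, and then let $\nu\to0$. If $\eta$ is an entropy with $|\eta'|\le1$ and $Z:=u-\tilde u$, then \eqref{eq:chain} gives
\begin{equation}\label{eq:diff}
\frac{\ud}{\ud t}\sum_a\E\eta(Z^a)\le L\|Z\|_1+\sup|b-\tilde b|+\sum_a\E\big[\eta''(Z^a)\,|\sigma^a(u^a)-\tilde\sigma^a(\tilde u^a)|\,|D_{k_t}Z^a|\big].
\end{equation}
The first term on the right is absent if $b=0$.

\medskip
\ref{stab1} Take $\eta=\eta_\varepsilon$. The last term is at most $L\sum_a\E[\eta_\varepsilon''(Z^a)|Z^a||D_{k_t}Z^a|]$, whose time integral tends to zero by dominated convergence. Gronwall's lemma concludes.

\medskip
\ref{stab2} The path $v$ solves \eqref{eq:visc} with the additional source $g+\nu\kappa\,\delta Dv$. The same argument applies, with $\|g\|_1+\nu\kappa\|\delta Dv\|_1$ in place of $\sup|b-\tilde b|$.

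\medskip
\ref{stab3} We first estimate the directional derivatives of $u$. The initial value is constant, and the forcing term $\kappa^{-1}(b^a(u)+\delta(\sigma^a(u^a)\cdot k))$ is square integrable for $\kappa_t\,\ud t\otimes\ud\mathbb P$. Maximal $L^2$ regularity for the self-adjoint operator $\delta D$ gives $u\in L^2(\kappa_t\,\ud t;\DD^{2,2})\cap C([0,T];\DD^{1,2})$. For $h\in H$, the identity $D_h\delta(U)=\langle U,h\rangle+\delta(D_hU)$ yields
\[
\partial_tD_hu^a=D_h[b^a(u)]+\sigma^a(u^a)\cdot\langle k_t,h\rangle-\nu\kappa_tD_hu^a+\delta\big(D_h[\sigma^a(u^a)]\cdot k_t-\nu\kappa_tDD_hu^a\big).
\]
We have $|D_h[b(u)]|\le L|D_hu|$ and $|D_h[\sigma^a(u^a)]|\le L|D_hu^a|$. Applying \eqref{eq:chain} with $\eta_\varepsilon$ and letting $\varepsilon\to0$ as in \ref{stab1}, we obtain
\[
\|D_hu_t\|_1\le L\e^{LT}\Big(d+\sup_r\|u_r\|_1\Big)\sum_i\int_0^t|\langle k^i_r,h\rangle|\,\ud r .
\]
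We take $h=k^j_t$, sum over $j$ and integrate in $t$. Then
\begin{equation}\label{eq:BV}
\sum_a\int_0^T\E|D_{k_t}u^a_t|\,\ud t\le L\e^{LT}\Big(d+\sup_r\|u_r\|_1\Big)V(k),
\end{equation}
and the same holds for $\tilde u$.

Now let $\varepsilon$ be as in the statement. We choose $\eta$ in the manner of Yamada and Watanabe \cite{YW}. Since $\int_0^{\sqrt\varepsilon}(z+\varepsilon)^{-1}\ud z>\frac12\log(1/\varepsilon)$, there is an even entropy with
\[
|\eta'|\le1,\qquad|z|-\sqrt\varepsilon\le\eta(z)\le|z|,\qquad\eta''(z)\le\frac2{(|z|+\varepsilon)\log(1/\varepsilon)} .
\]
As $|\sigma^a(u^a)-\tilde\sigma^a(\tilde u^a)|\le L|Z^a|+\varepsilon$, inequality \eqref{eq:diff} gives
\[
\|Z_t\|_1\le d\sqrt\varepsilon+L\int_0^t\|Z_r\|_1\,\ud r+\frac{2(L+1)}{\log(1/\varepsilon)}\sum_a\int_0^T\E|D_{k_r}Z^a_r|\,\ud r .
\]
We conclude by \eqref{eq:BV} and Gronwall's lemma.\qed

\end{document}
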